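\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\df}{\stackrel{\rm def}{=}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\def\ge{\geqslant}
\def\le{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Weak variation and wave operators]{Weak variation and a short proof of existence of wave operators in Schr\"odinger evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denisov and Mohamed on wave operators for half-line Schr\"odinger operators with potential $a'+q$. It rests on one energy identity and one Fourier series, and it works under weaker assumptions on $a$.
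\end{abstract}

\maketitle

\section{Introduction}

The classical criterion of Cook (see \cite[Theorem XI.4]{rs3}) obtains wave operators from the fact that a curve of finite length has an endpoint:

\begin{theorem}[{\bf Cook}]
Let $A,A_0$ be self-adjoint operators in a Hilbert space $\cH$ and let $\phi\in\cH$. If $\Omega(s)=e^{isA}e^{-isA_0}\phi$ is continuously differentiable and $\int_0^\infty\|\Omega'(s)\|ds<\infty$, then $\Omega(s)$ has a limit as $s\to+\infty$.
\end{theorem}

For square integrable potentials, the length can be infinite. In this note, we measure the curve in a weaker way, which is still good enough to pass from the pair $(A,A_0)$ to the pair $(A^2,A_0^2)$. This leads to a short proof of the main theorem of \cite{dm}.\smallskip

{\bf Definition.} Let $I$ be a compact interval and $\Omega\in C^1(I,\cH)$. The weak variation and the mean of $\Omega$ on $I$ are
\[
\var_I\Omega\df\sup_{\|g\|=1}\int_I|\langle\Omega'(s),g\rangle|\,ds,\qquad \Omega_I\df\frac1{|I|}\int_I\Omega(s)\,ds\,.
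\]
By duality, every bounded measurable function $m$ satisfies
\begin{equation}\label{dual}
\left\|\int_I m(s)\Omega'(s)\,ds\right\|\le\|m\|_\infty\var_I\Omega\,.
\end{equation}

The following general estimate allows us to replace a curve by its mean.

\begin{theorem}\label{mean}
Let $A$ be self-adjoint in $\cH$, let $L\df|I|\ge2$, and let $\Omega\in C^1(I,\cH)$. If $h\in L^2(\R)$ vanishes outside $I$, then
\[
\left\|\int_I h(s)e^{-isA}\bigl(\Omega(s)-\Omega_I\bigr)ds\right\|\lesssim\bigl(\|\widehat h\|_\infty\log L+\|h\|_2\bigr)\var_I\Omega\,.
\]
\end{theorem}

We will apply it to a Dirac operator. Take a real $a\in L^2(\R^+)$, extend it to an odd function on $\R$, and define
\begin{equation}\label{dirac}
(\cD g)(x)\df-ig'(x)-ia(x)g(-x),\qquad \cD_0g\df-ig'
\end{equation}
on the Sobolev space $W^{1,2}(\R)\subset L^2(\R)$. The difference $\cD-\cD_0$ is symmetric because $a$ is odd, and $\|(\cD-\cD_0)g\|_2\le\|a\|_{L^2(\R)}\|g\|_\infty\le\frac12\|g'\|_2+C_{(a)}\|g\|_2$. So $\cD$ is self-adjoint by the Kato-Rellich Theorem.

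Fix, once and for all, $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\int\phi=1$.

\begin{lemma}\label{flux}
The curve $\Omega(s)\df e^{is\cD}e^{-is\cD_0}\phi$ is continuously differentiable in $L^2(\R)$, and
\begin{equation}\label{var}
\var_{[s_1,s_2]}\Omega\le\|a\|_{L^2(s_1,s_2+1)},\qquad 0\le s_1<s_2\,.
\end{equation}
In particular, the limit $\Omega_\infty\df\lim_{s\to+\infty}\Omega(s)$ exists.
\end{lemma}

Section 2 contains the proofs of these two statements. In section 3, we combine them to treat the operators
\[
H=-\partial^2_{xx}+a'+q,\qquad H_0=-\partial_{xx}^2
\]
on $\R^+$ with Dirichlet condition at zero. For real $a\in L^2(\R^+)$ and $q\in L^1(\R^+)$, we define $H$ by the quadratic form
\begin{equation}\label{form}
\int_0^\infty\Bigl(|f'|^2-a\,(|f|^2)'+q|f|^2\Bigr)dx,\qquad f\in W^{1,2}_0(\R^+)\,.
\end{equation}
When $a$ is absolutely continuous and $a'$ is bounded, this is the usual operator (see Lemma \ref{trace}). Here is the main result.

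\begin{theorem}\label{main}
Let $a\in L^2(\R^+)$ and $q\in L^1(\R^+)$ be real-valued, and assume that
\begin{equation}\label{hyp}
\lim_{T\to\infty}\log^2T\int_T^{2T}a^2(r)\,dr=0\,.
\end{equation}
Then, the strong limits $W^\pm(H,H_0)\df\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist.
\end{theorem}

Denisov and Mohamed \cite[Theorem 1.6]{dm} reached this conclusion for absolutely continuous $a$ with $a'\in L^\infty(\R^+)$ and $a\log(2+r)\in L^2(\R^+)$. The last condition implies both $a\in L^2(\R^+)$ and \eqref{hyp}, so Theorem \ref{main} contains their theorem. Their proof uses the spectral theory of Krein systems, a continuous Menchov-Rademacher inequality, and an analysis of Fresnel integrals. None of these is needed here. For potentials in $L^p(\R^+)$, $p<2$, modified wave operators were constructed by Christ and Kiselev \cite{ck}. Wave operators for Dirac equation with $L^2$ potential are due to Denisov \cite{den}; see \cite{bes,bd} for the Szeg\H{o} class. Recently, Denisov and Young \cite{dy} used wave packets and polynomials orthogonal on the unit circle to prove existence and completeness for Jacobi matrices, under a discrete version of \eqref{hyp} with only the first power of the logarithm.

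Several ingredients of our argument are borrowed. The reduction to the square of a Dirac operator by the Birman-Kuroda Theorem is taken from \cite{dm}, where Fourier expansions are also used to separate variables in some of the error terms. Writing the Schr\"odinger evolution as a superposition of first order evolutions comes from the proofs of the invariance principle under Cook-type conditions, see \cite{cg} and \cite[Theorem XI.23]{rs3}. Lemma \ref{flux} is the classical bound on the energy flux through a light cone, and it replaces the orthogonality relation for Krein systems. Theorem \ref{mean} is based on the familiar $1/n$ decay of Fourier coefficients of a function of bounded variation.\medskip

{\bf Notation}
\begin{enumerate}
\item We put $\widehat h(k)\df\int_\R h(s)e^{-isk}ds$. With this normalization, the spectral theorem gives $\int_\R h(s)e^{-isA}ds=\widehat h(A)$ for $h\in L^1(\R)$ and self-adjoint $A$.
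\item Inner products are linear in the first argument. The indicator of a set $E$ is $\chi_E$.
\item The sign $\lesssim$ hides an absolute constant, and $C_{(\ldots)}$ is a constant that may depend on the listed objects.
\end{enumerate}

\section{Curves of small weak variation}

\begin{proof}[\bf Proof of Theorem \ref{mean}]
Write $I=[s_0,s_0+L]$ and $\epsilon\df\var_I\Omega$. We expand $\Omega$ in the Fourier series on $I$:
\[
e_n(s)\df e^{2\pi in(s-s_0)/L},\qquad c_n\df\frac1L\int_I\overline{e_n(s)}\,\Omega(s)\,ds,\qquad c_0=\Omega_I\,.
\]
The function $1-\overline{e_n}$ vanishes at both ends of $I$. Integration by parts and \eqref{dual} therefore give, for $n\ne0$,
\[
c_n=-\frac1{2\pi in}\int_I\bigl(1-\overline{e_n(s)}\bigr)\Omega'(s)\,ds,\qquad\|c_n\|\le\frac{\epsilon}{\pi|n|}\,.
\]
Split $\Omega(s)-\Omega_I=\sum_{0<|n|\le L}e_n(s)c_n+\rho(s)$. The low frequencies contribute at most
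\[
\sum_{0<|n|\le L}\left\|\int_Ih(s)e_n(s)e^{-isA}c_n\,ds\right\|=\sum_{0<|n|\le L}\bigl\|\widehat h(A-2\pi n/L)\,c_n\bigr\|\lesssim\epsilon\|\widehat h\|_\infty\log L\,.
\]
By Parseval's identity, $\int_I\|\rho(s)\|^2ds=L\sum_{|n|>L}\|c_n\|^2\lesssim\epsilon^2$. Hence, $\rho$ contributes at most $\int_I|h(s)|\,\|\rho(s)\|\,ds\lesssim\epsilon\|h\|_2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{flux}]
The function $e^{-is\cD_0}\phi=\phi(\cdot-s)$ depends smoothly on $s$ in $W^{1,2}(\R)$. So, $\Omega$ has the continuous derivative $\Omega'(s)=ie^{is\cD}(\cD-\cD_0)\phi(\cdot-s)$. In the definition of weak variation, it suffices to take unit vectors $g$ from the dense set $W^{1,2}(\R)$. Put $w(\cdot,s)\df e^{-is\cD}g$. Then, for $s\ge0$,
\begin{equation}\label{der}
\langle\Omega'(s),g\rangle=-\int_0^\infty a(x)\phi(x-s)\overline{w(-x,s)}\,dx\,.
\end{equation}
We have $w\in C^1(\R,L^2)\cap C(\R,W^{1,2})$ and $(\partial_s+\partial_x)w(x,s)=-a(x)w(-x,s)$. Consequently,
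\begin{equation}\label{local}
(\partial_s+\partial_x)|w(x,s)|^2=-2a(x)\Re\bigl(w(x,s)\overline{w(-x,s)}\bigr)\,,
\end{equation}
and the right-hand side is odd in $x$. Consider the energy outside a light cone,
\[
E(s)\df\int_\R\Phi(|x|-s)|w(x,s)|^2dx\in[0,1],\qquad\Phi(y)\df\int_{-\infty}^y\phi\,.
\]
The weight is even in $x$, so the right-hand side of \eqref{local} does not contribute to $E'$. Integrating by parts in $x$, we find
\[
E'(s)=\int_\R(\sgn x-1)\phi(|x|-s)|w(x,s)|^2dx=-2\int_0^\infty\phi(x-s)|w(-x,s)|^2dx\,.
\]
Now apply the Cauchy-Schwarz inequality to \eqref{der} with the measure $\phi(x-s)\,dx\,ds$:
\[
\left(\int_{s_1}^{s_2}|\langle\Omega'(s),g\rangle|ds\right)^2\le\frac{E(s_1)-E(s_2)}2\int_{s_1}^{s_2}\!\!\int_0^\infty a^2(x)\phi(x-s)\,dx\,ds\le\int_{s_1}^{s_2+1}a^2dx\,.
\]
This is \eqref{var}. By \eqref{dual}, it implies $\|\Omega(s_2)-\Omega(s_1)\|\le\|a\|_{L^2(s_1,\infty)}$, so $\Omega_\infty$ exists.
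\end{proof}

\section{From Dirac to Schr\"odinger evolution: proof of Theorem \ref{main}}

We first prove the result for the square of $\cD$.

\begin{theorem}\label{square}
If a real $a\in L^2(\R^+)$ satisfies \eqref{hyp}, then $e^{it\cD^2}e^{-it\cD_0^2}f$ converges as $t\to+\infty$ for every $f\in L^2(\R)$.
\end{theorem}

\begin{proof}
The reflection $g(x)\mapsto g(-x)$ anticommutes with $\cD$ and $\cD_0$, so it commutes with their squares. Thus, the functions $f$ for which the limit exists form a closed subspace invariant under reflection. The zeros of $\widehat\phi$ are isolated because $\widehat\phi$ is entire and $\widehat\phi(0)=1$. It is therefore enough to consider $f$ with $\widehat f\in C_c^\infty(0,\infty)$ and $\widehat\phi\neq0$ on $\supp\widehat f$. Then,
\[
f=\psi*\phi,\qquad\widehat\psi\df\widehat f/\widehat\phi\in C_c^\infty(\beta/2,\gamma/2)
\]
for some $0<\beta<\gamma$. Let $\psi_t\df e^{-it\cD_0^2}\psi$, that is, $\widehat{\psi_t}(k)=e^{-itk^2}\widehat\psi(k)$. For large $t$, this wave lives on the interval $I\df[\beta t,\gamma t]$: the standard Lemma \ref{phase} gives
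\begin{equation}\label{tail}
\|\psi_t\|_{L^1(\R\setminus I)}\le C_{(\psi,\beta,\gamma)}/t\,.
\end{equation}

With $\Omega$ from Lemma \ref{flux}, we have the two identities
\begin{align*}
e^{-it\cD_0^2}f&=\psi_t*\phi=\int_\R\psi_t(s)e^{-is\cD_0}\phi\,ds=\int_\R\psi_t(s)e^{-is\cD}\,\Omega(s)\,ds\,,\\
e^{-it\cD^2}\widehat\psi(\cD)\Omega_I&=\widehat{\psi_t}(\cD)\Omega_I=\int_\R\psi_t(s)e^{-is\cD}\,\Omega_I\,ds\,.
\end{align*}
Subtracting them yields
\begin{equation}\label{diff}
\bigl\|e^{it\cD^2}e^{-it\cD_0^2}f-\widehat\psi(\cD)\Omega_I\bigr\|=\left\|\int_\R\psi_t(s)e^{-is\cD}\bigl(\Omega(s)-\Omega_I\bigr)ds\right\|\,.
\end{equation}
The integral over $\R\setminus I$ tends to zero by \eqref{tail}, since $\|\Omega(s)-\Omega_I\|\le2\|\phi\|_2$. To the integral over $I$, we apply Theorem \ref{mean} with $h=\psi_t\chi_I$. Here $\|h\|_2\le\|\psi\|_2$ and, by \eqref{tail}, $\|\widehat h\|_\infty\le\|\widehat\psi\|_\infty+C_{(\psi,\beta,\gamma)}/t$. In view of \eqref{var}, the norm of that integral is at most
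\begin{equation}\label{last}
C_{(\psi,\beta,\gamma)}\,\log t\cdot\|a\|_{L^2(\beta t,\gamma t+1)}
\end{equation}
for large $t$. This tends to zero by \eqref{hyp}, because $[\beta t,\gamma t+1]$ is covered by a bounded number of intervals $[T,2T]$ with $T\ge\beta t$. Finally, $\Omega_I\to\Omega_\infty$, so \eqref{diff} shows that $e^{it\cD^2}e^{-it\cD_0^2}f\to\widehat\psi(\cD)\Omega_\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Complex conjugation commutes with $H$ and $H_0$, so we only need to consider $t\to+\infty$. Let $H_a$ be the operator defined by \eqref{form} with $q=a^2$. Its form is $\int_0^\infty|f'-af|^2dx$. The subspace of odd functions reduces $\cD^2$, and for odd $g\in W^{1,2}(\R)$ formula \eqref{dirac} gives
\[
\|\cD g\|_2^2=2\int_0^\infty|g'-ag|^2dx\,.
\]
Hence, the unitary map $g\mapsto\sqrt2\,g|_{\R^+}$ carries the odd part of $\cD^2$ to $H_a$, and likewise the odd part of $\cD_0^2$ to $H_0$. By Theorem \ref{square}, $W^+(H_a,H_0)$ exists. It intertwines $H_0$ with $H_a$, so its range lies in the absolutely continuous subspace of $H_a$.

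The Birman-Kuroda Theorem \cite[Theorem XI.9]{rs3} states that if two self-adjoint operators $A,B$ have a trace class resolvent difference, then $e^{itA}e^{-itB}$ converges strongly on the absolutely continuous subspace of $B$ as $t\to\pm\infty$. By Lemma \ref{trace}, it applies to $A=H$ and $B=H_a$. Therefore, the product
\[
e^{itH}e^{-itH_0}=\bigl(e^{itH}e^{-itH_a}\bigr)\bigl(e^{itH_a}e^{-itH_0}\bigr)
\]
converges strongly as $t\to+\infty$.
\end{proof}

\noindent{\bf Remark.} Condition \eqref{hyp} enters only in \eqref{last}, where it compensates for the harmonic sum $\sum_{0<|n|\le L}|n|^{-1}$. For $a(r)=(2+r)^{-1/2}\log^{-p}(2+r)\sin r$, it holds when $p>1$, while the assumption of \cite{dm} requires $p>3/2$. We do not claim that \eqref{hyp} is optimal.

\section{Appendix}

Two standard facts were used above. We include their proofs.

\begin{lemma}\label{trace}
Let $a\in L^2(\R^+)$ and $q\in L^1(\R^+)$ be real. The form \eqref{form} is closed and bounded below. If $a$ is absolutely continuous and $a'$ is bounded, it equals $\int_0^\infty(|f'|^2+(a'+q)|f|^2)dx$. For large $\lambda$, the operator $(H_a+\lambda)^{-1}-(H+\lambda)^{-1}$ is trace class.
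\end{lemma}

\begin{proof}
Since $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$, the last two terms in \eqref{form} are bounded in absolute value by
\[
2\|a\|_2\|f\|_\infty\|f'\|_2+\|q\|_1\|f\|^2_\infty\le\tfrac12\|f'\|_2^2+C_{(a,q)}\|f\|_2^2\,.
\]
This proves the first claim. The second follows by integration by parts for $f\in C_c^\infty(0,\infty)$ and then by density.

The same bound shows that, for large $\lambda$, both $G\df(H+\lambda)^{-1}$ and $G_a\df(H_a+\lambda)^{-1}$ are bounded from $L^2(\R^+)$ to $W_0^{1,2}(\R^+)$. The forms of $H$ and $H_a$ differ by $\int u|f|^2dx$, where $u\df q-a^2\in L^1(\R^+)$. Thus,
\[
G_a-G=\bigl(|u|^{1/2}G\bigr)^*\,(\sgn u)\,\bigl(|u|^{1/2}G_a\bigr)\,.
\]
The functionals $f\mapsto(Gf)(x)$ on $L^2(\R^+)$ have norms bounded by a constant $M$ independent of $x$. For an orthonormal basis $\{f_j\}$, we get $\sum_j|(Gf_j)(x)|^2\le M^2$ and so $\sum_j\||u|^{1/2}Gf_j\|_2^2\le M^2\|u\|_1$. Hence, $|u|^{1/2}G$ is Hilbert-Schmidt. The same is true of $|u|^{1/2}G_a$, and the product is trace class.
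\end{proof}

\begin{lemma}\label{phase}
If $\widehat\psi\in C_c^\infty(\beta/2,\gamma/2)$, $t\ge1$, and $s\notin[\beta t,\gamma t]$, then
\[
|\psi_t(s)|\le C_{(\psi,\beta,\gamma)}(|s|+t)^{-2}\,.
\]
\end{lemma}

\begin{proof}
For $k\in\supp\widehat\psi$, we have $|s|+t\le C_{(\psi,\beta,\gamma)}|s-2tk|$. So, $\mu(k)\df(s-2tk)^{-1}$ and its first two derivatives are bounded there by $C_{(\psi,\beta,\gamma)}(|s|+t)^{-1}$. Two integrations by parts give
\[
\psi_t(s)=\frac1{2\pi}\int_\R e^{i(sk-tk^2)}\widehat\psi\,dk=-\frac1{2\pi}\int_\R e^{i(sk-tk^2)}\bigl(\mu\,(\mu\widehat\psi\,)'\bigr)'dk\,,
\]
and the estimate follows.
\end{proof}

\end{document}
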